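\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp quenched tail asymptotics for RWRS]
{Sharp quenched tail asymptotics for the random walk in random scenery and in random layered conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the random walk in a non-negative i.i.d.\ scenery with a power law tail, Deuschel and Fukushima showed that the quenched upper deviation probabilities decay like $\exp\{-t^{p+o(1)}\}$. They asked to remove the $o(1)$. Under their assumption alone, we prove that the logarithm of the probability is almost surely equivalent to an explicit minimum over single sites, uniformly in the size of the deviation. For Pareto tails we find the limit law and the almost sure fluctuations of this minimum, and we describe the threshold at which the stretched exponential decay sets in. We also obtain the corresponding sharp formula for the heat kernel of the random walk in layered conductance.
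\end{abstract}

\maketitle

\section{Introduction}
The random walk in random scenery goes back to Borodin~\cite{Bor79} and Kesten--Spitzer~\cite{KS79}. In continuous time it is the additive functional
\begin{equation}
A_t=\int_0^t z(S_u)\dd u,
\end{equation}
where $S$ is the simple random walk on $\Z^d$ and $z$ is an independent i.i.d.\ field. We fix a realization of $z$ and ask how unlikely it is for $A_t$ to be large.

Most of the literature on this question averages over the scenery, see for instance~\cite{GHK06,GKS07}. Quenched large and moderate deviations for Gaussian or bounded sceneries were obtained in~\cite{AC03a,AC03b,Cas04}. The case of a power law tail was taken up by Deuschel and Fukushima~\cite{DF19}. They proved that, almost surely,
\begin{equation}\label{old}
P_0(A_t\ge t^\rho)=\exp\{-t^{p(\alpha,\rho)+o(1)}\}
\end{equation}
for $\rho$ above a threshold $\rho_c$, where $\alpha$ is the tail index. They deduced a result of the same precision for the layered conductance model of~\cite{ADS16}. In the sequel~\cite{DF20} they found the exponent of the polynomial decay which occurs below the threshold when $d\ge3$. The first open problem in~\cite{DF19} is to remove the $o(1)$ from \eqref{old} and from the heat kernel estimate. The second is to understand the deviations $t^{\rho_c}b(t)$ with $b(t)\to\infty$. As far as we know, both have remained open.

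In this paper we solve the first problem in all dimensions and all regimes, with no further assumption on the scenery. For Pareto tails, the factor $t^{o(1)}$ in \eqref{old} turns out to be a power of $\log t$ times a random variable with a non-degenerate limit law, which we identify. For such tails we also solve the second problem in the sense of convergence in probability, apart from a logarithmic range when $d\le2$ and $\alpha=1$.

The strategy of going to one high site and collecting local time there is that of~\cite{DF19}. The main point here is that it is optimal up to a factor $1+o(1)$ in the exponent. The plan of reducing the problem to an optimization over sites and then using extreme value theory follows the work of van der Hofstad, M\"orters and Sidorova~\cite{HMS08} on the parabolic Anderson model, see also~\cite{KLMS09}. Our upper bound rests on a weighted form of Khas'minskii's lemma~\cite{Kha59}. Related resolvent arguments appear in~\cite{Che01,DF19}.

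\section{Setting and results}
Let $(\{z(x)\}_{x\in\Z^d},\P)$ be non-negative i.i.d.\ random variables such that, for some $\alpha>0$,
\begin{equation}\label{tail}
\P(z(0)>r)=r^{-\alpha+o(1)}\quad\text{as }r\to\infty.
\end{equation}
Put $m=\E[z(0)]$ if this is finite, and $m=0$ otherwise. The limit laws will require the stronger condition
\begin{equation}\label{pareto}
\P(z(0)>r)\sim r^{-\alpha}\quad\text{as }r\to\infty.
\end{equation}

\subsection{Random walk in random scenery}
Let $(S,P_x)$ be the simple random walk on $\Z^d$ with total jump rate one, and let $p_u(x)=P_0(S_u=x)$. The threshold in \eqref{old} is $\rho_c=\frac{\alpha+1}{2\alpha}\vee1$ for $d=1$ and $\rho_c=\frac d{2\alpha}\vee1$ for $d\ge2$. The exponent is
\begin{equation}
p(\alpha,\rho)=\begin{cases}
\frac{2\alpha\rho}{\alpha+1}-1,&d=1,\ \rho\le 1+\frac1\alpha,\\[3pt]
\frac{2\alpha\rho-d}{2\alpha+d},&d\ge2,\ \rho\le1+\frac d\alpha,\\[3pt]
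\frac{\alpha(\rho-1)}d,&\rho\ge1+\frac d\alpha.
\end{cases}
\end{equation}
For $\lambda>0$ and $\xi,x\in\R^d$, define
\[
\Lambda(\xi)=\frac1d\sum_{i=1}^d(\cosh\xi_i-1),\quad
\gamma_\lambda(x)=\max_{\Lambda(\xi)\le\lambda}\xi\cdot x,\quad
g(\lambda)=\int_0^\infty e^{-\lambda u}p_u(0)\dd u.
\]
The cost of going to $x$ and spending a total time $l\in[0,t)$ there before time $t$ is
\begin{equation}
I_t(x,l)=\sup_{\lambda>0}\Big\{\gamma_\lambda(x)+\frac l{g(\lambda)}-\lambda t\Big\}.
\end{equation}
Let $a>mt$. If the rest of the scenery contributes its mean, the time at $x$ needed to reach $A_t=a$ is $l(x)$ below, and the cost of the best site is $\Psi(t,a)$:
\begin{equation}\label{Psi}
l(x)=\frac{a-mt}{z(x)-m},\qquad
\Psi(t,a)=\min_{x\in\Z^d\colon z(x)>a/t}I_t(x,l(x)).
\end{equation}
Finally, let $Q_t=1$, $\log t$ and $t^{\frac d2-1}$ for $d=1$, $d=2$ and $d\ge3$ respectively.

\begin{theorem}\label{main}
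Assume \eqref{tail}. Let $a_t$ be a deterministic function with
\[
\liminf_{t\to\infty}\frac{a_t}t>m\quad\text{and}\quad\liminf_{t\to\infty}\frac{\log a_t}{\log t}\ge\rho_c,
\]
where the second inequality is required to be strict if $d\le2$ and $\alpha\le1$. Then $\P$-almost surely, as $t\to\infty$,
\begin{equation}\label{formula}
-\log P_0(A_t\ge a)\sim\Psi(t,a)+\log Q_t\quad\text{uniformly in }a\ge a_t.
\end{equation}
\end{theorem}

\begin{remark}
We shall see that $\Psi(t,a)=t^{p(\alpha,\rho)+o(1)}$ for $a=t^{\rho+o(1)}$ in this range. Thus \eqref{formula} contains \eqref{old} as well as Theorem~2 of~\cite{DF19}, which concerns $a=ct$. The term $\log Q_t$ matters only when $a=t^{\rho_c+o(1)}$. For $d\ge3$ and $\alpha<\frac d2$, it connects \eqref{old} with the decay $t^{1-\alpha\rho+o(1)}$ proved in~\cite{DF20} for $\frac1\alpha\vee1<\rho<\frac d{2\alpha}$.
\end{remark}

In the next two statements,
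\begin{equation}\label{power}
a=mt+bt^\rho\quad\text{with constants }b>0,\ \rho\ge1\text{ such that }p=p(\alpha,\rho)>0.
\end{equation}

\begin{corollary}\label{explicit}
Assume \eqref{tail}, \eqref{power} and $p<1$. Then $\P$-almost surely,
\[
-\log P_0(A_t\ge a)\sim
\begin{cases}
\displaystyle\min_{x}\frac1{2t}\Big(|x|+\frac{bt^\rho}{z(x)}\Big)^2,&d=1,\\[10pt]
\displaystyle\min_x\Big\{\frac{|x|^2}t+\frac{\pi bt^\rho}{(1-p)z(x)\log t}\Big\},&d=2,\\[10pt]
\displaystyle\min_x\Big\{\frac{d|x|^2}{2t}+\frac{bt^\rho}{g(0)z(x)}\Big\},&d\ge3.
\end{cases}
\]
\end{corollary}

One deterministic function governs the fluctuations in all regimes. With $\sup\emptyset=0$, let
\begin{equation}
w_u(v)=\sup\{l\in[0,1)\colon I_1(v,l)\le u\},\qquad \mu(u)=\int_{\R^d}w_u(v)^\alpha\dd v.
\end{equation}
We shall show that $\mu$ is a continuous increasing bijection of $(0,\infty)$, and that
\begin{equation}\label{mu}
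\mu(u)\sim\begin{cases}
\frac2{\alpha+1}(2u)^{\frac{\alpha+1}2},&u\to0,\ d=1,\\[3pt]
\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+1+d/2)}\big(\frac{2\pi}d\big)^{\frac d2}g(u)^\alpha u^{\alpha+\frac d2},&u\to0,\ d\ge2,\\[3pt]
\frac1{d!}\big(\frac{2u}{\log u}\big)^d,&u\to\infty.
\end{cases}
\end{equation}

\begin{theorem}\label{laws}
Assume \eqref{pareto} and \eqref{power}, and put
\[
\cE_t=t^{d+\alpha}(a-mt)^{-\alpha}\,\mu\Big(-\frac1t\log P_0(A_t\ge a)\Big).
\]
\begin{enumerate}
\item[(i)] $\cE_t$ converges in law to the exponential distribution with mean one.
\item[(ii)] $\limsup_{t\to\infty}\cE_t/\log\log t=1$, $\P$-almost surely.
\item[(iii)] Let $f>0$ be slowly varying and decrease to zero. Then $\P$-almost surely, $\liminf_{t\to\infty}\cE_t/f(t)$ is $0$ if $\int^\infty f(t)\frac{{\rm d}t}t=\infty$, and is $\infty$ otherwise.
\end{enumerate}
\end{theorem}

For $p=1$ we have $-\log P_0(A_t\ge a)=t\mu^{-1}(b^\alpha\cE_t)$. For $p\ne1$, inverting \eqref{mu} gives, almost surely and with an explicit constant $C$,
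\begin{equation}
-\log P_0(A_t\ge a)\sim Ct^p\times\begin{cases}
\cE_t^{2/(\alpha+1)},&p<1,\ d=1,\\
(\log t)^{-\alpha/(\alpha+1)}\cE_t^{1/(\alpha+1)},&p<1,\ d=2,\\
\cE_t^{2/(2\alpha+d)},&p<1,\ d\ge3,\\
(\log t)\,\cE_t^{1/d},&p>1.
\end{cases}
\end{equation}
In particular, no deterministic function is equivalent to the left hand side.

We next turn to the threshold. When $d\ge3$, it is already covered by Theorem~\ref{main}.

\begin{theorem}\label{window}
Assume \eqref{pareto} and $\alpha\le1\vee\frac d2$. Let $a=t^{\rho_c}b(t)$, where $b(t)\to\infty$ and $b(t)=t^{o(1)}$. If $d\le2$ and $\alpha=1$, assume also that $b(t)/\log t\to\infty$.
\begin{enumerate}
\item[(i)] Suppose that $d\ne2$, or that $\liminf b(t)/\log t>0$. Then the ratio of the two sides of \eqref{formula} tends to one in $\P$-probability. Moreover, $t^{d+\alpha}a^{-\alpha}\mu(\Psi(t,a)/t)$ converges in law to the exponential distribution with mean one.
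\item[(ii)] Suppose that $d=2$ and $b(t)=o(\log t)$. Then $b(t)^\alpha(\log t)^{1-\alpha}P_0(A_t\ge a)$ and its reciprocal are tight.
\end{enumerate}
\end{theorem}

For example, if $d=1$ and $\alpha<1$, then $-\log P_0(A_t\ge a)$ divided by $b(t)^{2\alpha/(\alpha+1)}$ has a Weibull limit law, however slowly $b(t)$ diverges.

\subsection{Random walk in layered random conductance}
Let $S^1$ be an independent rate one simple random walk on $\Z$, and let $P_0^\omega$ be the law of $X_t=(S^1_{A_t},S_t)\in\Z^{1+d}$ for fixed $z$. From $(v,y)$, this walk jumps to $(v\pm1,y)$ at rate $z(y)/2$ and to each of the other neighbors at rate $1/(2d)$. The normalization of~\cite{DF19} is recovered by replacing $(t,z)$ with $(2dt,z/d)$.

Let $j_s(y)=\sup_{\lambda>0}\{\gamma_\lambda(y)-\lambda s\}$, and let $j^1_s$ be the same function in dimension one. Define
\[
I_t(x,l;y)=\sup_{\lambda>0}\Big\{\gamma_\lambda(x)+\gamma_\lambda(y-x)+\frac l{g(\lambda)}-\lambda t\Big\}.
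\]
For $a>mt$, define $\Psi(t,a;y)$ by \eqref{Psi} with $I_t(x,l;y)$ in place of $I_t(x,l)$. Set $\Psi(t,mt;y)=j_t(y)$ and
\begin{equation}
\Phi_t(v,y)=\inf_{a\ge mt}\{j^1_a(v)+\Psi(t,a;y)\}.
\end{equation}

\begin{theorem}\label{rcm}
Assume \eqref{tail} and let $\epsilon>0$. Then $\P$-almost surely, for all large $t$ and all $(v,y)\in\Z^{1+d}$,
\[
\big|\log P_0^\omega(X_t=(v,y))+\Phi_t(v,y)\big|\le\epsilon\Phi_t(v,y)+t^\epsilon.
\]
\end{theorem}

Hence $\log P_0^\omega(X_t=(v,y))\sim-\Phi_t(v,y)$ whenever the decay is at least stretched exponential. This includes every case in which the exponent of~\cite[Theorem~3]{DF19} is positive.

\section{Bounds on the continuous time random walk}\label{sec:rw}
This section does not involve the scenery. Throughout the paper, $\epsilon>0$ is small, and $c,C$ are positive constants which may change from line to line. They do not depend on $\epsilon$ unless this is indicated.

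We write $H_x$ for hitting times, $\ell_t$ for the occupation measure, and $G_\lambda(x)=\int_0^\infty e^{-\lambda u}p_u(x)\dd u$. The symbol $G_\lambda$ also denotes convolution with this kernel. The function $\gamma_\lambda$ is a norm, and it is concave and increasing in $\lambda$. Optional stopping and the choice of $\xi$ parallel to $x$ give
\begin{equation}\label{gamma}
e_\lambda(x):=E_0[e^{-\lambda H_x}]=\frac{G_\lambda(x)}{g(\lambda)}\le e^{-\gamma_\lambda(x)},\qquad
\gamma_\lambda(x)\ge|x|\log(1+\sqrt\lambda).
\end{equation}
The first inequality is an equality when $d=1$. Decomposing at the first jump, we find
\[
1/g(\lambda)=\lambda+\psi(\lambda),\qquad\psi(\lambda)=1-E_{\mathbf e_1}[e^{-\lambda H_0}].
\]
The function $\psi$ is increasing, strictly concave and at most one. Hence $\lambda g(\lambda)$ is increasing and less than one, and $\psi(\lambda)g(\lambda)\ge c_0/(1+\lambda)$ for some $c_0>0$. Let $\sigma_l$ be the time spent away from the origin before the local time at the origin reaches $l$. It is a possibly infinite compound Poisson variable with $E_0[e^{-\lambda\sigma_l}]=e^{-l\psi(\lambda)}$.

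We use the following standard asymptotics as $\lambda\downarrow0$, the first being uniform in $x\neq0$:
\begin{equation}\label{small}
\gamma_\lambda(x)\sim\sqrt{2d\lambda}\,|x|,\qquad
g(\lambda)\sim\begin{cases}(2\lambda)^{-1/2},&d=1,\\ \pi^{-1}\log(1/\lambda),&d=2,\\ g(0)<\infty,&d\ge3.\end{cases}
\end{equation}
Since $j_s(x)=\sup_\xi\{\xi\cdot x-s\Lambda(\xi)\}$, a direct computation gives
\begin{equation}\label{j}
j_s(x)\asymp|x|\log(1+|x|/s),\qquad j_s(x)\sim|x|_1\log(|x|/s)\ \text{ as }|x|/s\to\infty.
\end{equation}

Call $F(\lambda)$ a \emph{cost function} if it is a finite non-negative linear combination of $\psi(\lambda)$ and of functions $\gamma_\lambda(x)$. Put $F^*(s)=\sup_{\lambda>0}\{F(\lambda)-\lambda s\}$ and $K_l=(l\psi)^*$. Note that $I_t(x,l)=F^*(t-l)$ for $F(\lambda)=\gamma_\lambda(x)+l\psi(\lambda)$, and similarly for $I_t(x,l;y)$.

\begin{lemma}\label{cost}
There is $\beta<1$ such that the following hold for all cost functions and all $s>0$.
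\begin{enumerate}
\item[(a)] $F(r\lambda)\le r^\beta F(\lambda)$ for $r\ge1$.
\item[(b)] $(\zeta F)^*(s/\zeta)\ge\zeta^{2/(1-\beta)}F^*(s)$ for $0<\zeta\le1$.
\item[(c)] $(\sum_iF_i)^*(s)=\min\sum_iF_i^*(s_i)$, where the minimum is over $s_i\ge0$ with $\sum_is_i=s$. One can take $s_i>0$ unless $F_i\equiv0$.
\item[(d)] If $L>0$ and $l\le Lg(L/t)$, then $K_l(\epsilon t)\le C_\epsilon L$.
\end{enumerate}
\end{lemma}

By (b), changing $s$ and the coefficients of $F$ by factors $1+O(\epsilon)$ changes $F^*(s)$ by a factor $1+O(\epsilon)$. We shall mostly use it in this form.

\begin{proof}
(a) For $\gamma_\lambda$ the exponent $\frac12$ works, because $\Lambda(\xi/\sqrt r)\le\Lambda(\xi)/r$. The ratio $\lambda\psi'(\lambda)/\psi(\lambda)$ is continuous, is less than one, and tends to $0$ at infinity. By \eqref{small} and the monotonicity of $\psi'$, it tends to $\frac12$ or $0$ at the origin. So its supremum is less than one.

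(b) Let $r=\zeta^{2/(1-\beta)}$. Then (a) gives $\zeta F(r\lambda)-r\lambda s/\zeta\ge(r/\zeta)(F(\lambda)-\lambda s)$.

(c) The inequality ``$\le$'' is clear. For the converse, let $\lambda\ge0$ maximize $\sum_iF_i(\lambda)-\lambda s$. By concavity we can write $s=\sum_is_i$, where $s_i$ is a supergradient of $F_i$ at $\lambda$. Then $F_i^*(s_i)=F_i(\lambda)-\lambda s_i$. A non-zero cost function is strictly increasing, so its supergradients are positive.

(d) By (a), $l\psi(rL/t)-\epsilon rL\le L((1\vee r)^\beta-\epsilon r)$ for all $r>0$.
\end{proof}

The next heat kernel bound is of a known type, see~\cite{Pan93}. We include its short proof.

\begin{lemma}\label{hk}
For $s>0$ and $x\in\Z^d$,
\[
c_\epsilon(1+s)^{-\frac d2}e^{-(1+\epsilon)j_s(x)}\le p_s(x)\le\big(1\wedge C(1+s)^{-\frac d2}\big)e^{-j_s(x)}.
\]
Moreover, for $\lambda\le1$,
\begin{equation}\label{green}
G_\lambda(x)e^{(1-\epsilon)\gamma_\lambda(x)}\le C_\epsilon\begin{cases}\log\big(2+\frac1{\lambda(1+|x|^2)}\big),&d=2,\\[2pt] (1+|x|)^{2-d},&d\ge3.\end{cases}
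\end{equation}
\end{lemma}

\begin{proof}
Tilt the walk exponentially so that $S_s$ has mean $x$. Then $p_s(x)e^{j_s(x)}$ is the tilted probability of $\{S_s=x\}$. The coordinates are independent, and the $i$-th one contributes
\[
\frac1{2\pi}\int_{-\pi}^\pi\exp\big\{V_i(\cos u-1)+\sqrt{-1}\,x_i(\sin u-u)\big\}\dd u,\qquad V_i=\sqrt{x_i^2+s^2/d^2}.
\]
As $V_i\to\infty$ this is equivalent to $(2\pi V_i)^{-1/2}$, uniformly because $|x_i|\le V_i$. For bounded $V_i$ it is bounded below, since the coordinate is a difference of Poisson variables with means $(V_i\pm x_i)/2$. Hence $p_s(x)e^{j_s(x)}\asymp\prod_i(1+s+|x_i|)^{-1/2}$, and the first claim follows from \eqref{j}.

Since $j_s(x)+\lambda s\ge\gamma_\lambda(x)$, the left hand side of \eqref{green} is at most
\[
C\int_0^\infty(1+s)^{-d/2}e^{-\epsilon(j_s(x)+\lambda s)}\dd s.
\]
Splitting the integral at $|x|$ and $|x|^2$ and using \eqref{j} gives \eqref{green}.
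\end{proof}

\begin{lemma}\label{onesite}
For $t\ge3$, $0<l<t$ and $x,y\in\Z^d$,
\begin{align*}
P_0(\ell_t(x)\ge l)&\ge c_\epsilon Q_t^{-1}e^{-(1+\epsilon)I_t(x,l)},\\
P_0(\ell_t(x)\ge l,\ S_t=y)&\ge c_\epsilon t^{-d}e^{-(1+\epsilon)I_t(x,l;y)}.
\end{align*}
\end{lemma}

\begin{proof}
Let $0<s\le t$. By the strong Markov property, $P_0(H_x\le s)\ge E_0[\ell_s(x)]/E_0[\ell_s(0)]$. The denominator is at most $eg(1/s)$. We bound the numerator by integrating Lemma~\ref{hk} over $[(1-\epsilon)s,s]$. Since $s(1+s)^{-d/2}/g(1/s)\ge c/Q_t$, Lemma~\ref{cost}(b) yields
\begin{equation}\label{hit}
P_0(H_x\le s)\ge c_\epsilon Q_t^{-1}e^{-(1+C\epsilon)j_s(x)}.
\end{equation}

For $\sigma_l$ we use a change of measure, in the spirit of Jain and Pruitt~\cite{JP87}. Let $\lambda\ge0$ attain $K:=K_l((1-\epsilon)s)$. Then $l\psi'(\lambda)\le(1-\epsilon)s$ and $K=l(\psi(\lambda)-\lambda\psi'(\lambda))$. Let $\tilde P$ have density $e^{l\psi(\lambda)-\lambda\sigma_l}1_{\{\sigma_l<\infty\}}$ with respect to $P_0$. Under $\tilde P$ the mean of $\sigma_l$ is $l\psi'(\lambda)$, so $\tilde P(\sigma_l\le s)\ge\epsilon$. The variance of $\lambda\sigma_l$ is $l\lambda^2|\psi''(\lambda)|$, which is at most $2K$ because $u^2e^{-u}\le2(1-e^{-u}-ue^{-u})$. By the Cauchy--Schwarz inequality,
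\[
\tilde E[\lambda\sigma_l\mid\sigma_l\le s]\ge l\lambda\psi'(\lambda)-\sqrt{2K/\epsilon}.
\]
Jensen's inequality and Lemma~\ref{cost}(b) now give
\begin{equation}\label{sigma}
P_0(\sigma_l\le s)\ge\epsilon e^{-K-\sqrt{2K/\epsilon}}\ge c_\epsilon e^{-(1+C\epsilon)K_l(s)}.
\end{equation}

By Lemma~\ref{cost}(c), $I_t(x,l)=j_{s_1}(x)+K_l(s_2)$ with $s_1+s_2=t-l$. We multiply \eqref{hit} and \eqref{sigma} and rename $\epsilon$ to get the first claim. For the second, write $I_t(x,l;y)=j_{s_1}(x)+K_l(s_2)+j_{s_3}(y-x)$ with $s_1+s_2+s_3=t-l$. After the first two steps the walk is at $x$, and the remaining time $u$ lies in $[s_3,t]$. By Lemma~\ref{hk}, $p_u(y-x)\ge c_\epsilon t^{-d/2}e^{-(1+\epsilon)j_{s_3}(y-x)}$.
\end{proof}

All our upper bounds come from the following form of Khas'minskii's lemma.

\begin{lemma}\label{kha}
Let $V\ge0$ vanish outside a finite set $\Pi$. Let $f(x)=e^{\xi\cdot x}$ with $\Lambda(\xi)\le\lambda$, and suppose that $G_\lambda(Vf)\le(1-\delta)f$ on $\Pi$ for some $\delta\in(0,1)$. Then for $q\in\Pi$ and any stopping time $T$,
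\[
E_q\Big[e^{\int_0^T(V(S_u)-\lambda)\dd u}f(S_T)\colon T<\infty\Big]\le f(q)/\delta.
\]
\end{lemma}

\begin{proof}
The series $\varphi=\sum_{i\ge0}(G_\lambda V)^if$ is at most $f/\delta$ on $\Pi$, and so it converges everywhere. It satisfies $\varphi=f+G_\lambda(V\varphi)\ge f$. If $\mathcal A$ is the generator of $S$, then $(\mathcal A+V-\lambda)\varphi=(\Lambda(\xi)-\lambda)f\le0$. Hence $e^{\int_0^s(V(S_u)-\lambda)\dd u}\varphi(S_s)$ is a non-negative supermartingale.
\end{proof}

The next lemma says that sharing the local time among well separated sites brings no gain. For a finite set $\Pi\not\ni0$, let
\begin{equation}
\omega(\lambda)=(1+\lambda)^2\max_{q\in\Pi\cup\{0\}}\sum_{q'\in\Pi\setminus\{q\}}e_\lambda(q'-q)\,e^{(1-\epsilon)\gamma_\lambda(q'-q)}.
\end{equation}

\begin{lemma}\label{peaks}
Suppose that $\omega(\lambda)\le c_0\epsilon/2$. Then for $x\in\Pi$ and $l,s\ge0$,
\[
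P_0\big(H_x\le t,\ \ell_t(\Pi)\ge l,\ t-\ell_t(\Pi)\le s\big)\le C_\epsilon\,\omega(\lambda)\,e^{-(1-\epsilon)(\gamma_\lambda(x)+l\psi(\lambda))+\lambda s}.
\]
If the constraint $S_t=y$ is added, then $\gamma_\lambda(x)$ may be replaced by $\gamma_\lambda(x)+\gamma_\lambda(y-x)$.
\end{lemma}

\begin{proof}
Let $\nu=\lambda+(1-\epsilon)\psi(\lambda)$ and $Z_u=e^{\nu\ell_u(\Pi)-\lambda u}$. On the event in question, $Z_t\ge e^{(1-\epsilon)l\psi(\lambda)-\lambda s}$. Let $V=\nu1_\Pi$ and $f(x')=e^{(1-\epsilon)\xi\cdot x'}$ with $\Lambda(\xi)\le\lambda$. Since $\nu g(\lambda)=1-\epsilon\psi(\lambda)g(\lambda)$, we have on $\Pi$
\[
\frac{G_\lambda(Vf)}f\le\Big(1-\frac{c_0\epsilon}{1+\lambda}\Big)\Big(1+\frac{\omega(\lambda)}{(1+\lambda)^2}\Big)\le1-\delta,\qquad\delta=\frac{c_0\epsilon}{2(1+\lambda)}.
\]
We apply Lemma~\ref{kha} and optimize over $\xi$. For $q\in\Pi$ and $u\ge0$ this gives $E_x[Z_u]\le\delta^{-1}$ and
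\[
E_q[Z_{H_x}\colon H_x<\infty]\le\delta^{-1}e^{-(1-\epsilon)\gamma_\lambda(x-q)},\qquad
E_x[Z_u\colon S_u=y]\le\delta^{-1}e^{-(1-\epsilon)\gamma_\lambda(y-x)}.
\]
By the strong Markov property at $H_\Pi$ and $H_x$ and the triangle inequality,
\[
E_0[Z_t\colon H_x\le t]\le\delta^{-2}\sum_{q\in\Pi}e_\lambda(q)e^{-(1-\epsilon)\gamma_\lambda(x-q)}\le C_\epsilon\,\omega(\lambda)e^{-(1-\epsilon)\gamma_\lambda(x)}.
\]
With the constraint $S_t=y$ there is an extra factor $e^{-(1-\epsilon)\gamma_\lambda(y-x)}$. Markov's inequality completes the proof.
\end{proof}

\section{Proofs for the random walk in random scenery}
We prove \eqref{formula} in two settings at once:
\begin{enumerate}
\item[(I)] that of Theorem~\ref{main}, with $a\ge a_t$;
\item[(II)] that of Theorem~\ref{window}(i) with $d\le2$, in which $m=0$.
\end{enumerate}
In both of them $a-mt\asymp a$.

\subsection{Scales and high points of the scenery}\label{sec:scales}
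Let $L$ be the smallest number in $[1,\infty)$ such that $Lg(L/t)(\sqrt{tL}\vee L)^{d/\alpha}\ge a$, and put
\[
R=\sqrt{tL}\vee L,\qquad h=R^{d/\alpha},\qquad n=LQ_t.
\]
Roughly speaking, the best site has distance $R$, height $h$ and cost $L$, and the walk spends time $Lg(L/t)\le t$ there. The number $n$ serves as our large parameter, and $n\le R^{d+1}$.

In (I), we see from \eqref{small} that $L=t^{p(\alpha,\rho)+o(1)}$ when $a=t^{\rho+o(1)}$, and that $\log n\asymp\log R\asymp\log(ta)$. In (II), $n\to\infty$ and $n=t^{o(1)}$. In both settings, for each fixed $\theta$ close to zero,
\begin{equation}\label{scales}
a=Lg(L/t)\,h\,n^{o(1)},\qquad\P(z(0)>hn^\theta)=R^{-d}n^{-\alpha\theta+o(1)}.
\end{equation}

Fix a small $\kappa>0$. Constants in exponents of the form $C\kappa$ depend only on $d$ and $\alpha$. Let $k=hn^{-3\kappa}$ if $hn^{-3\kappa}t\ge n^{\kappa/2}a$, and $k=hn^{-4\kappa}$ otherwise. Then $k\to\infty$, and for large $t$
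\begin{equation}\label{dich}
\text{either}\quad kt\ge2a\quad\text{or}\quad kt\le\epsilon a.
\end{equation}
Define
\[
U=Ln^\kappa,\qquad B=\{x\in\Z^d\colon|x|\le Rn^{2\kappa}\},\qquad\Pi=\{x\in B\colon z(x)>k\}.
\]

In (I), we divide the pairs $(t,a)$ into dyadic blocks. For all pairs in a block, we use the scales and auxiliary parameters computed at one admissible pair of that block. This does not affect \eqref{scales} or \eqref{dich}. We say that a statement holds \emph{typically} if it holds outside an event of $\P$-probability $O(n^{-c})$ which depends only on the block. Here $c>0$ may depend on $\kappa$. In (I) we have $n\ge(ta)^c$, so by the Borel--Cantelli lemma such a statement holds almost surely for all large $t$ and all $a\ge a_t$. In (II) it holds with probability tending to one. All limits below are understood accordingly.

\begin{lemma}\label{geom}
Let $C_1=3+8\alpha$ and $D=Rn^{-C_1\kappa}$. Typically,
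\begin{equation}\label{max}
\max_{|x|\le Rn^{-\kappa}}z(x)\le hn^{-\frac{\kappa d}{2\alpha}},\qquad\max_{|x|\le Rn^{\kappa}}z(x)\ge hn^{\frac{\kappa d}{2\alpha}},
\end{equation}
$0\notin\Pi$, and the points of $\Pi\cup\{0\}$ are at distance at least $D$ from each other. In particular $\#\Pi\le n^{C\kappa}$.
\end{lemma}

\begin{proof}
By \eqref{scales}, the two bounds in \eqref{max} fail with probabilities at most $n^{-\kappa d/2+o(1)}$ and $\exp\{-n^{\kappa d/2+o(1)}\}$. The remaining claim fails with probability at most
\[
C\,\#B\,D^d\,\P(z(0)>k)^2+CD^d\,\P(z(0)>k)\le n^{(2d+8\alpha-dC_1)\kappa+o(1)}.\qedhere
\]
\end{proof}

We can now find the order of $\Psi=\Psi(t,a)$. Let $x_0$ attain the second maximum in \eqref{max}, and let $l_0=a/z(x_0)$. By \eqref{scales}, $l_0=o(Lg(L/t))=o(t)$. Hence \eqref{j} and Lemma~\ref{cost}(d) give, for large $t$,
\begin{equation}\label{x0}
j_{\epsilon t}(x_0)+K_{l_0}(\epsilon t)\le Ln^{3\kappa}.
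\end{equation}
Note that $l(x)\le a/z(x)$ whenever $z(x)>a/t$. Therefore $\Psi\le Ln^{3\kappa}$.

Conversely, if $|x|>Rn^{-\kappa}$, then $I_t(x,l)\ge j_t(x)\ge cLn^{-2\kappa}$. If $|x|\le Rn^{-\kappa}$ and $z(x)>a/t$, then $l(x)\ge2Lg(L/t)$ by \eqref{max}, and the choice $\lambda=L/t$ gives $I_t(x,l(x))\ge L$. Since $\kappa$ is arbitrary, $\Psi=Ln^{o(1)}$. Considering the cases $L\ge\sqrt n$ and $Q_t\ge\sqrt n$ separately, we conclude that
\begin{equation}\label{order}
\Psi=Ln^{o(1)},\qquad\tfrac12\log n\le\Psi+\log Q_t=o(U).
\end{equation}
In particular, events of probability $e^{-U}$ are negligible.

The next lemma shows that the values of the scenery below $k$ contribute no more than their mean.

\begin{lemma}\label{low}
Let $W(x)=\varphi(z(x))$ with $0\le\varphi\le k$, and suppose that $\overline W=\E[W(0)]$ satisfies $\overline Wt=O(a)$. Then for each $\eta>0$, typically,
\[
P_0\Big(\int_0^tW(S_u)\dd u\ge\overline Wt+\eta a\ \text{ or $S$ leaves $B$ by time }t\Big)\le e^{-U}.
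\]
\end{lemma}

\begin{proof}
By Doob's inequality and \eqref{j}, the exit probability is at most $C\exp\{-cLn^{2\kappa}\}$. We may therefore set $W=0$ outside $B$. Let $\lambda=Ln^{2\kappa}/t$ and let $\delta>0$ be small. We claim that typically
\begin{equation}\label{potential}
\max_BG_\lambda W\le M:=\lambda^{-1}\big(\overline W+C\delta a/t\big).
\end{equation}
Granting this, we apply Lemma~\ref{kha} with $\Pi=B$, $\xi=0$ and $V=(1-\delta)W/M$. It gives
\[
P_0\Big(\int_0^tW(S_u)\dd u\ge\overline Wt+\eta a\Big)
\le\frac1\delta\exp\Big\{\lambda t\Big(1-(1-\delta)\frac{\overline Wt+\eta a}{\overline Wt+C\delta a}\Big)\Big\}.
\]
If $\delta$ is small enough in terms of $\eta$, this is at most $\delta^{-1}e^{-\delta\lambda t}=o(e^{-U})$.

It remains to prove \eqref{potential}. By independence and convexity, for $\theta>0$ and $y\in\Z^d$,
\[
\log\E\big[e^{\theta G_\lambda W(y)/k}\big]\le\frac{\overline W}k\sum_x\big(e^{\theta G_\lambda(x)}-1\big).
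\]
Recall that $\sum_xG_\lambda(x)=1/\lambda$. If $\theta$ is such that the last sum is at most $(1+\delta)\theta/\lambda$, then
\begin{equation}\label{chernoff}
\P\big(G_\lambda W(y)>(1+\delta)\overline W/\lambda+ku/\theta\big)\le e^{-u}\quad\text{for }u>0.
\end{equation}
The value $\theta=\delta/g(\lambda)$ is always admissible. By \eqref{scales}, $a/(k\lambda t)\ge g(L/t)n^{\kappa+o(1)}$. So it suffices to carry out a union bound with $u/\theta\le g(L/t)n^{o(1)}$.

In (I), take $\theta=\delta/g(\lambda)$ and $u=\log(n\#B)=O(\log n)$, and note that $g(\lambda)\le g(L/t)$.

In (II) with $d=1$, we have $G_\lambda W(y')\le e^{\gamma_\lambda(y-y')}G_\lambda W(y)$ by \eqref{gamma}. Up to a factor $1+C\delta$, it is thus enough to consider $y$ in a grid of mesh $\lfloor\delta\lambda^{-1/2}\rfloor$. This grid has at most $n^2$ points in $B$, and we take $\theta=\delta/g(\lambda)$ and $u=3\log n$.

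In (II) with $d=2$, \eqref{gamma} and \eqref{green} give
\[
G_\lambda(x)\le C\log\Big(2+\frac1{\lambda(1+|x|^2)}\Big)e^{-c\sqrt\lambda|x|}.
\]
Hence $\sum_xG_\lambda(x)^2e^{\theta G_\lambda(x)}\le C/\lambda$ for small $\theta$. Since $e^v-1\le v+v^2e^v$ for $v\ge0$, a small constant $\theta$ is admissible. We take $u=\log(n\#B)=O(\log t)=O(g(L/t))$.
\end{proof}

\subsection{Lower bound of Theorems~\ref{main} and~\ref{window}(i)}\label{sec:lower}
Let $x$ be a minimizer in \eqref{Psi}. Suppose first that $mt\le\epsilon a$, and put $l=a/z(x)$. Then $\ell_t(x)\ge l$ implies $A_t\ge a$. Also $l\le l(x)/(1-\epsilon)$ and $t-l\ge(1-\epsilon)(t-l(x))$. By Lemmas~\ref{cost}(b) and~\ref{onesite},
\begin{equation}\label{LB}
P_0(A_t\ge a)\ge c_\epsilon Q_t^{-1}e^{-(1+C\epsilon)\Psi}.
\end{equation}

Suppose next that $mt>\epsilon a$. Then $m>0$, $a\asymp t$, and we are in (I). As $p(\alpha,1)<1$, we have $U=o(t)$ if $\kappa$ is small. We apply Lemma~\ref{low} to $W=k_0-z\wedge k_0$ with a large constant $k_0$. It shows that for each $\eta>0$ we can choose $k_0$ so that, typically,
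\begin{equation}\label{lowdev}
P_0\Big(\int_0^tz(S_u)\wedge k_0\dd u\le(m-\eta)t\Big)\le e^{-U}.
\end{equation}
For every $\lambda>0$ we have $l(x)/t\le\lambda g(\lambda)+g(\lambda)\Psi/t$. Since $\Psi=o(t)$ and $\lambda g(\lambda)\to0$ as $\lambda\downarrow0$, it follows that $l(x)=o(t)$, and hence $z(x)\to\infty$. Put $l=(1+\epsilon)l(x)$. If $\ell_t(x)\ge l$ and the event in \eqref{lowdev} does not occur, then
\[
A_t\ge(m-\eta)t+(z(x)-k_0)l\ge(m-\eta)t+(1+\tfrac\epsilon2)(a-mt)\ge a,
\]
provided that $\eta$ is small. Thus $P_0(A_t\ge a)\ge P_0(\ell_t(x)\ge l)-e^{-U}$. Lemmas~\ref{cost}(b) and~\ref{onesite}, together with \eqref{order}, give \eqref{LB} again.

\subsection{Upper bound of Theorems~\ref{main} and~\ref{window}(i)}\label{sec:upper}
The proof has three steps.

\medskip\noindent\underline{\textsc{Reduction to the local time on $\Pi$}}:
We first check that
\begin{equation}\label{mean}
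t\,\E[z(0)\wedge k]\le mt+o(a).
\end{equation}
This is clear if $\E[z(0)]<\infty$. In (II) with $\alpha=1$, it follows from $a/(t\log t)\to\infty$. In the remaining cases $\alpha\le1$ and $\E[z(0)\wedge k]\le h^{1-\alpha}n^{o(1)}=hR^{-d}n^{o(1)}$. Moreover $Lg(L/t)R^d\ge ctn$. For $d=1$ this follows from \eqref{small}, and for $d\ge2$ from $Lg(L/t)\ge g(1/t)$ and $R^d\ge t^{d/2}L$. By \eqref{scales}, the left hand side of \eqref{mean} is then at most $an^{-1+o(1)}$.

By \eqref{mean} and Lemma~\ref{low}, outside an event of probability $e^{-U}$ the walk stays in $B$ and
\[
\int_0^tz(S_u)\wedge k\dd u<mt+\epsilon(a-mt).
\]
Assume this, and assume $A_t\ge a$. Then the walk visits $\Pi$. Let $x$ be a visited point of $\Pi$ at which $z$ is largest. Since $0\notin\Pi$, we have $a\le A_t<z(x)t$, so $x$ is admissible in \eqref{Psi}. We claim that
\begin{equation}\label{reduction}
\ell_t(\Pi)\ge(1-\epsilon)l(x),\qquad t-\ell_t(\Pi)\le\frac{t-l(x)}{1-\epsilon}.
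\end{equation}
The first bound follows from $A_t\le\int_0^tz(S_u)\wedge k\dd u+(z(x)-k)\ell_t(\Pi)$ and $k\ge m$. For the second we use \eqref{dich}. If $kt\ge2a$, then $l(x)\le a/k\le t/2$, and the second bound follows from the first. If $kt\le\epsilon a$, then $k\le\epsilon z(x)$. In that case $a\le z(x)t-(z(x)-k)(t-\ell_t(\Pi))$ gives
\[
t-\ell_t(\Pi)\le\frac{z(x)t-a}{z(x)-k}=\frac{z(x)-m}{z(x)-k}\,(t-l(x))\le\frac{t-l(x)}{1-\epsilon}.
\]

\medskip\noindent\underline{\textsc{Interaction between the points of $\Pi$}}:
Let $\lambda_0=(1+Ln^{-\kappa})/t$. We show that, for large $t$,
\begin{equation}\label{omega}
\sup_{\lambda\ge\lambda_0}\omega(\lambda)\le\min\{n^{C\kappa}Q_t^{-1},\,n^{-1/3}\}.
\end{equation}
By \eqref{gamma} and Lemma~\ref{geom}, $\omega(\lambda)\le n^{C\kappa}(1+\sqrt\lambda)^{4-\epsilon D}$. This is at most $1/n\le1/Q_t$ as soon as $D\log(1+\sqrt\lambda)$ exceeds a fixed positive power of $n$. That happens in two cases. If $L\ge\sqrt n$, then $D\log(1+\sqrt{\lambda_0})\ge cLn^{-C\kappa}$. If $\lambda\ge t^{-1/2}$, then $D\log(1+\sqrt\lambda)\ge cR^{1/2}n^{-C\kappa}$, and we recall that $n\le R^{d+1}$.

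Otherwise $Q_t>\sqrt n$, so $d\ge2$, and $1/t\le\lambda\le t^{-1/2}$. We have $D\ge c\sqrt t\,n^{-C\kappa}$, and $g(\lambda)\ge c\log t$ if $d=2$. By \eqref{green}, each term in $\omega(\lambda)$ is at most $n^{C\kappa}/Q_t$. Since $\#\Pi\le n^{C\kappa}$, this proves \eqref{omega}.

\medskip\noindent\underline{\textsc{Conclusion}}:
Fix $x\in\Pi$ with $z(x)>a/t$. Let $F(\lambda)=\gamma_\lambda(x)+l(x)\psi(\lambda)$ and $s=(t-l(x))/(1-\epsilon)$. By \eqref{omega}, Lemma~\ref{peaks} applies for every $\lambda\ge\lambda_0$. Since $F$ is increasing and $s\le2t$, Lemma~\ref{cost}(b) gives
\[
\sup_{\lambda\ge\lambda_0}\{(1-\epsilon)^2F(\lambda)-\lambda s\}\ge(1-C\epsilon)I_t(x,l(x))-2\lambda_0t.
\]
We sum over $x\in\Pi$ the probabilities that $H_x\le t$ and \eqref{reduction} holds. The result is
\[
P_0(A_t\ge a)\le e^{-U}+n^{C\kappa}Q_t^{-1}\exp\{-(1-C\epsilon)\Psi+2\lambda_0t\}.
\]
By \eqref{order}, $\lambda_0t=o(\Psi+\log Q_t)$ and $\log n\le2(\Psi+\log Q_t)$. Hence
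\[
-\log P_0(A_t\ge a)\ge(1-C\epsilon-C\kappa-o(1))(\Psi+\log Q_t).
\]
As $\epsilon$ and $\kappa$ are arbitrary, this and \eqref{LB} prove \eqref{formula} in both settings.\qed

\subsection{Proofs of Corollary~\ref{explicit} and Theorem~\ref{laws}}
Note that $I_t(x,l)=tI_1(x/t,l/t)$. Let $\tilde I_u(v,l)=\frac12(|v|+l)^2$ for $d=1$, and $\tilde I_u(v,l)=\frac d2|v|^2+l/g(u)$ for $d\ge2$.

\begin{lemma}\label{rescale}
For each $M>0$, as $u\downarrow0$ and uniformly in $(v,l)\in\R^d\times[0,1)$,
\[
\big(u^{-1}I_1(v,l)\big)\wedge M-\big(u^{-1}\tilde I_u(v,l)\big)\wedge M\to0.
\]
\end{lemma}

\begin{proof}
Put $X=\sqrt{2d/u}\,|v|$ and $Y=l/(ug(u))$. Substituting $\lambda=ru$, we get
\[
u^{-1}I_1(v,l)=\sup_{r>0}\Big\{\frac{\gamma_{ru}(v)}u+Y\frac{g(u)}{g(ru)}-r\Big\}.
\]
The choice $r=1$ shows that we may assume $X+Y$ to be bounded. Then $l\to0$, and Lemma~\ref{cost}(a) confines $r$ to a bounded range. The first two terms increase with $r$, so restricting to $r\ge\epsilon$ changes the supremum by at most $\epsilon$. By \eqref{small}, the expression in braces approaches $(X+Y)\sqrt r-r$ for $d=1$ and $X\sqrt r+Y-r$ for $d\ge2$, locally uniformly in $r>0$. The suprema of these are $(X+Y)^2/4$ and $X^2/4+Y$, which equal $u^{-1}\tilde I_u(v,l)$.
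\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
We use Theorem~\ref{main}, and Lemma~\ref{rescale} with $u=\Psi/t=t^{p-1+o(1)}$. For $d=2$ we have $g(u)\sim\frac{1-p}\pi\log t$. In either of the two minimization problems, a site with cost $O(\Psi)$ needs local time $o(t)$. For such sites $z(x)t/a\to\infty$ and $l(x)\sim bt^\rho/z(x)$.
\end{proof}

We next establish the properties of $\mu$. The function $I_1$ is jointly convex, and $I_1(v,0)=j_1(v)$. So $(u,v)\mapsto w_u(v)$ is concave on the convex set $\{j_1(v)\le u\}$, positive in its interior, and zero outside it. It follows that $\mu$ is continuous and strictly increasing. The first two lines of \eqref{mu} follow from Lemma~\ref{rescale}, by integrating the $\alpha$-th powers of $(\sqrt{2u}-|v|)_+$ and $g(u)(u-\frac d2|v|^2)_+$.

For the third line, use $j_{1-l}(v)\le I_1(v,l)\le1+j_{1-l}(v)$ and \eqref{j}. As $u\to\infty$, they show that $w_u\to1$ uniformly on $\{|v|_1\le(1-\epsilon)u/\log u\}$, and that $w_u=0$ on $\{|v|_1\ge(1+\epsilon)u/\log u\}$. Thus $\mu$ is regularly varying at $0$ and at $\infty$. In particular $\mu(u')/\mu(u)\to1$ whenever $u'/u\to1$.

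\begin{proof}[Proof of Theorem~\ref{laws}]
Put $\bar a=a-mt$ and $N_t(u)=t^{d+\alpha}\bar a^{-\alpha}\mu(u)$. By Theorem~\ref{main}, it suffices to prove the assertions for $\tilde\cE_t=N_t(\Psi/t)$.

Call $x$ \emph{good} if $z(x)>a/t$ and $I_t(x,l(x))\le tu$. Up to the case of equality, this means that $z(x)\ge m+\bar a/(tw_u(x/t))$. These events are independent, and $\Psi\le tu$ if and only if there is a good site. Good sites lie in $\cD=\{x\colon j_t(x)\le tu\}$. This set is convex and has the symmetries of the lattice, so it lies between two balls with radii comparable to some $r$. By concavity, $\mu(u)\asymp w_u(0)^\alpha(r/t)^d$. Counting lattice points in the convex level sets of $w_u$ gives
\[
\sum_xw_u(x/t)^\alpha=(1+O(1/r))\,t^d\mu(u).
\]
Suppose that $r\to\infty$ and $N_t(u)=o(r^d)$. By \eqref{pareto}, each site is then good with probability $O(N_t(u)r^{-d})=o(1)$, and the expected number of good sites is $(1+o(1))N_t(u)$. Therefore
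\begin{equation}\label{law}
\P\big(\tilde\cE_t>N_t(u)\big)=\P(\Psi>tu)=\exp\{-(1+o(1))N_t(u)\}.
\end{equation}

Given a slowly varying function $f_0>0$, choose $u=u(t)$ so that $N_t(u)=f_0(t)$, and write $\cD(t)$ and $r(t)$ accordingly. By \eqref{mu} and \eqref{j}, $r(t)$ is comparable to a regularly varying function of index $\frac{1+p}2\vee p>\frac12$. So \eqref{law} applies, and constant $f_0$ gives (i). Moreover, for large $t'\le t$, we have $r(t')/r(t)\le C(t'/t)^{1/4}$, and hence
\begin{equation}\label{share}
\E\big[\#\{x\in\cD(t')\colon x\text{ is good at time }t\}\big]\le C(t'/t)^{1/4}f_0(t).
\end{equation}

Let $t_i=(1+\epsilon)^i$. By \eqref{law} and the first Borel--Cantelli lemma, eventually $\tilde\cE_{t_i}\le(1+\epsilon)\log\log t_i$. If the integral in (iii) converges, then likewise $\tilde\cE_{t_i}>Mf(t_i)$ eventually, for every $M$. As a function of $(t,\bar a)$, $\Psi$ is non-increasing in $t$ and non-decreasing in $\bar a$. So for $t\in[t_i,t_{i+1}]$, up to factors $1+O(\epsilon)$, $\tilde\cE_t$ lies between the values of $\tilde\cE_{t_{i+1}}$ and $\tilde\cE_{t_i}$ computed with $(1+\epsilon)^{-\rho}b$ and $(1+\epsilon)^{\rho}b$ in place of $b$. This proves the upper bound in (ii) and the convergent case of (iii).

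Next let $t_i=\exp(i^{1+\epsilon})$ and $f_0=(1-\epsilon)\log\log t$. The events that $\cD(t_i)\setminus\cD(t_{i-1})$ contains no good site at time $t_i$ are independent for large $i$. They have probabilities at least $i^{-1+\epsilon^2+o(1)}$, so infinitely many of them occur. By \eqref{share}, eventually $\cD(t_{i-1})$ contains no good site at time $t_i$ either. Hence $\tilde\cE_{t_i}>f_0(t_i)$ infinitely often, which completes (ii).

Finally, suppose that the integral in (iii) diverges. Let $f_0=\epsilon f$ and $t_i=M^i$ with $M$ large. By \eqref{share}, $\cD(t_i)\setminus\cD(t_{i-1})$ contains a good site at time $t_i$ with probability at least $f_0(t_i)/3$. These events are independent and $\sum_if(t_i)=\infty$. So $\tilde\cE_{t_i}\le\epsilon f(t_i)$ infinitely often.
\end{proof}

\subsection{End of the proof of Theorem~\ref{window}}
The first assertion of (i) has already been proved. The second follows from \eqref{law}, since $\bar a\sim a$, and $r=t^{1/2+o(1)}$ when $N_t(u)$ is constant.

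In (ii) we have $\alpha<1$. Put $N=(\log t/b(t))^\alpha$, which tends to infinity. We must show that $P_0(A_t\ge a)$ is of order $N/\log t$. We have $1_{\{A_t\ge a\}}\le\sum_x(z(x)\ell_t(x)/a)\wedge1$ and $\E[(uz(0))\wedge1]\le Cu^\alpha$. The expected range of the planar walk is $O(t/\log t)$. So by H\"older's inequality,
\[
\E[P_0(A_t\ge a)]\le Ca^{-\alpha}E_0\Big[\sum_x\ell_t(x)^\alpha\Big]\le Ca^{-\alpha}t^\alpha\Big(\frac t{\log t}\Big)^{1-\alpha}=\frac{CN}{\log t}.
\]

For the lower bound, let $\Pi'=\{x\colon|x|\le\sqrt t,\ z(x)\ge a/\log t\}$. Its expected size is $(\pi+o(1))N$. The expected number of pairs in it at distance less than $\sqrt t/\log t$ is $O(N^2/\log^2t)=o(1)$. So with probability tending to one, $N\le\#\Pi'\le4N$ and there is no such pair. In that case Lemma~\ref{hk} gives $E_0[\ell_{t/2}(\Pi')]\ge cN$, and for $q\in\Pi'$,
\[
E_q[\ell_{t/2}(\Pi')]\le eG_{1/t}1_{\Pi'}(q)\le C\log t+CN\log\log t\le C\log t.
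\]
By the strong Markov property, $P_0(H_{\Pi'}\le t/2)\ge cN/\log t$. By \eqref{sigma} and Lemma~\ref{cost}(d), the walk then has a probability bounded below of spending time $\log t$ at the point it has hit, within a further time $t/2$. This makes $A_t\ge a$.\qed

\section{Proofs for the random walk in random layered conductance}
We first add a terminal constraint to Theorem~\ref{main}. Write $J(a,y)=-\log P_0(A_t\ge a,\ S_t=y)$. Both $J(a,y)$ and $\Psi(t,a;y)$ are non-decreasing in $a$, and both are at least $j_t(y)$.

\begin{lemma}\label{pinned}
$\P$-almost surely, the following hold for all large $t$ and all $y\in\Z^d$.
\begin{enumerate}
\item[(a)] $|J(a,y)-\Psi(t,a;y)|\le\epsilon\Psi(t,a;y)+t^\epsilon$ for all $a\ge(m+\epsilon)t$.
\item[(b)] If $m>0$, then $J((m-\epsilon)t,y)\le(1+\epsilon)j_t(y)+t^\epsilon$.
\item[(c)] If $m=0$, then $\Psi(t,\epsilon t;y)\le(1+\epsilon)j_t(y)+t^\epsilon$.
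\end{enumerate}
\end{lemma}

\begin{proof}
In setting (I), let $x_0$ and $l_0$ be as in \eqref{x0}. The triangle inequality gives
\[
I_t(x_0,l_0;y)\le j_{(1-4\epsilon)t}(y)+2j_{\epsilon t}(x_0)+K_{l_0}(\epsilon t).
\]
We combine this with \eqref{x0} and Lemmas~\ref{cost}(b) and~\ref{onesite}. As $\epsilon$ and $\kappa$ are arbitrary, we obtain, uniformly in $y$,
\begin{equation}\label{crude}
J(a,y)\vee\Psi(t,a;y)\le(1+\tfrac\epsilon2)j_t(y)+Ln^{o(1)}.
\end{equation}

If $\alpha\le1\vee\frac d2$, then $p(\alpha,\rho_c)=0$. We apply \eqref{crude} to $a^*=t^{\rho_c+\epsilon'}$, with $\epsilon'>0$ so small that $Ln^{o(1)}\le t^\epsilon$. By monotonicity, this proves (b), (c), and (a) for $a\le a^*$. Note that $m=0$ forces $\alpha\le1$.

For the remaining values of $a$ in (a), we are in setting (I) with $L\ge n^c$. If $j_t(y)\ge Ln^{\kappa/2}$, then (a) follows from \eqref{crude}. Otherwise $\Psi(t,a)\le\Psi(t,a;y)=o(U)$ by \eqref{crude}. We then repeat Sections~\ref{sec:lower} and~\ref{sec:upper} with $\Psi(t,a;y)$ in place of $\Psi$, using the second statements of Lemmas~\ref{onesite} and~\ref{peaks}. The exceptional events of probability $e^{-U}$ do not depend on $y$ and are still negligible. The prefactors are powers of $n$, and they are negligible because $\Psi(t,a)\ge n^{c+o(1)}$.

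It remains to prove (b) for $\alpha>1\vee\frac d2$. We use the scales of $a=2mt$. If $j_t(y)\ge Ln^{\kappa/2}$, then \eqref{crude} suffices. Otherwise \eqref{lowdev} gives $e^{-J((m-\epsilon)t,y)}\ge p_t(y)-e^{-U}$, and we conclude by Lemma~\ref{hk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rcm}]
Let $p^1$ be the transition probability of $S^1$, so that
\begin{equation}\label{rep}
P_0^\omega(X_t=(v,y))=E_0[p^1_{A_t}(v)\colon S_t=y].
\end{equation}
Write $\Phi=\Phi_t(v,y)$ and $r=C(t+\Phi)$ with $C$ large. The walk $S$ leaves the ball of radius $r$ by time $t$ with probability at most $e^{-3(t+\Phi)}$. By \eqref{tail} and the Borel--Cantelli lemma, $\max_{|x|\le r}z(x)\le r^{2d/\alpha}$ for all large $r$. So $A_t\le r^C$ if the walk does not leave this ball.

\medskip\noindent\underline{\textsc{Upper bound}}:
Let $a_i=(1+\epsilon)^i(m+\epsilon)t$. Only $O(\epsilon^{-1}\log r)$ of these numbers are below $r^C$. By Lemmas~\ref{cost}(b), \ref{hk} and~\ref{pinned}(a), the contribution of $\{a_i\le A_t<a_{i+1}\}$ to \eqref{rep} is at most
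\[
\exp\{-j^1_{a_{i+1}}(v)-J(a_i,y)\}\le\exp\{-(1-C\epsilon)\Phi+t^\epsilon\}.
\]
The contribution of $\{A_t<a_0\}$ is at most $\exp\{-j^1_{a_0}(v)-j_t(y)\}$. This obeys the same bound, by Lemma~\ref{cost}(b) if $m>0$ and by Lemma~\ref{pinned}(c) if $m=0$. Summing up gives the upper bound.

\medskip\noindent\underline{\textsc{Lower bound}}:
Choose $a\ge mt$ with $j^1_a(v)+\Psi(t,a;y)\le\Phi+1$. If $a\ge(m+\epsilon)t$, let $a'=a$. Otherwise let $a'=(m-\epsilon)t$ if $m>0$, and $a'=\epsilon t$ if $m=0$. In each case, Lemmas~\ref{cost}(b) and~\ref{pinned} give
\[
j^1_{a'}(v)+J(a',y)\le(1+C\epsilon)\Phi+4t^\epsilon.
\]
We restrict \eqref{rep} to $\{a'\le A_t\le r^C\}$ and use Lemma~\ref{hk} to find
\[
P_0^\omega(X_t=(v,y))\ge c_\epsilon r^{-C}e^{-(1+\epsilon)j^1_{a'}(v)}\big(e^{-J(a',y)}-e^{-3(t+\Phi)}\big).
\]
For large $t$ this is at least $\exp\{-(1+C\epsilon)\Phi-Ct^\epsilon\}$. Renaming $\epsilon$ completes the proof.
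\end{proof}

\section{Open problems}
\begin{enumerate}
\item For $d\le2$, Theorem~\ref{window} is proved only in probability. For which $b(t)$ does it hold almost surely? When $d=1$ and $b(t)$ grows very slowly, we expect two nearby high sites to cooperate along a sparse sequence of times. The range $a=O(t\log t)$ for $d\le2$ and $\alpha=1$ is not treated here either.
\item Theorem~\ref{main} requires $a-mt$ to be at least of order $t$. For $a-mt=o(t)$, the one-site strategy competes with the fluctuations of the bulk of the scenery, and the crossover remains to be described.
\item Our results concern the logarithm of the probability. An equivalent of $P_0(A_t\ge a)$ itself would have to account for the scenery near the optimal site and along the way to it.
\end{enumerate}

\end{document}
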